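# Sharp total-variation decoupling for the Volterra Cox–Ingersoll–Ross process, and the failure of strong mixing

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ben Alaya, Friesen and Kremer proved that the values of a mean-reverting Volterra Cox–Ingersoll–Ross process at widely separated times converge weakly to independent copies of the limit law. For the same kernels we prove convergence in total variation and find its exact order. We deduce a functional central limit theorem for every bounded measurable observable. For the rough fractional kernel we determine how far asymptotic independence extends. Every regularly sampled sequence is absolutely regular, with exact rate $n^{-\alpha}$. In continuous time the process is not strongly mixing: its remote future determines the whole path.

## 1. Results

### Setting

Let $X$ be the nonnegative continuous weak solution of
$$X_t=x_0+\int_0^tK(t-s)(b+\beta X_s)\,ds+\sigma\int_0^tK(t-s)\sqrt{X_s}\,dW_s ,$$
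where $x_0,b\ge0$, $\beta<0$ and $\sigma>0$. We keep the kernel assumptions of [BFK].

**(K1)** $K\in L^2_{\rm loc}(\mathbb R_+)$ is completely monotone and nonzero. For some $\gamma\in(0,1]$ and all $h\in[0,1]$,
$$\int_0^hK^2+\int_0^\infty (K(r+h)-K(r))^2dr\le Ch^{2\gamma}.$$

**(K2)** For some $\eta\in(0,1)$ and all $T>0$,
$$\int_0^Tt^{-2\eta}K(t)^2dt+\int_0^T\!\!\int_0^T\frac{|K(t)-K(s)|^2}{|t-s|^{1+2\eta}}\,ds\,dt<\infty .$$

Let $E$ solve $E=K+\beta K*E$. Put
$$k_0=1/\|K\|_1,\quad \lambda=k_0+|\beta|,\quad q=b+k_0x_0,\quad m=q/\lambda,\quad a=\sigma^2/2,$$
with $1/\infty=0$. By [FJ, Theorem 5.4], the shifts of $X$ converge weakly on path space to a stationary process, which we index by $\mathbb R$. We write $\mathbb P$ for the original law and $\mathbb P^{\rm st}$ for the stationary one. The stationary marginal is $\pi$, and it has mean $m$.

We assume $q>0$. In the excluded cases $q=0$ or $\sigma=0$, the law $\pi$ is a point mass.

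The symbol $\|\cdot\|$ denotes the total variation norm of a signed measure, and $\mathcal L$ denotes law. The *rough kernel* is $K(t)=t^{\alpha-1}/\Gamma(\alpha)$ with $\frac12<\alpha<1$. For this kernel, $E(t)\asymp\min(t^{\alpha-1},t^{-1-\alpha})$.

### Previous results

The main theorem of Ben Alaya, Friesen and Kremer [BFK, Theorem 2.3] states that $(X_{t_1},\dots,X_{t_n})$ converges weakly to $\pi^{\otimes n}$ when $t_1$ and all gaps tend to infinity. The convergence is locally uniform in $(b,\beta)$, and no rate is given. They deduce a law of large numbers.

Friesen and Jin [FJ] proved regularity of the laws on $(0,\infty)$. Friesen, Gerhold and Wiedermann [FGW] and Bourdon and Jeannin [BJ] found an atom at zero in the rough case. The paper [FGW] also shows that $\mathbb P(X_t=0)\to\pi(\{0\})>0$. Žitković [Z] gave a superprocess representation.

Bianchi, Bonaccorsi, Cañadas and Friesen [BBCF] obtained Wasserstein rates and a central limit theorem for Volterra equations with small Lipschitz nonlinearities. That assumption excludes the square root. For the related Hawkes processes, strong mixing rates are known when the reproduction kernel has a moment of order greater than one [CL, BCN]. The rough resolvent $E$ has no first moment.

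I know of no earlier total-variation rate, and no earlier decision of the strong mixing property, for the non-Markovian Volterra CIR process.

### New results

**Theorem 1 (exact order of asymptotic independence).** There are constants $c,C>0$ and $t_*\ge3$ with the following property. Let $n\ge2$ and $3\le t_1<\dots<t_n$, and suppose $g:=\min_j(t_{j+1}-t_j)\ge3$. Set
$$d=E(g)+|x_0-m|\int_{t_1}^\infty E+x_0\int_{t_1}^\infty E^2 .$$
Then under $\mathbb P$,
$$c\,d\ \le\ \big\|\mathcal L(X_{t_1},\dots,X_{t_n})-\pi^{\otimes n}\big\|\ \le\ Cn^2d ,$$
where the lower bound requires $t_1\ge t_*$. For $n=1$ the same holds with $E(g)$ omitted. Under $\mathbb P^{\rm st}$ both bounds hold for $n\geq2$ with $d=E(g)$. The constant $C$ is uniform for $(b,\beta)$ in compact subsets of $\{b\ge0,\ \beta<0,\ q>0\}$.

For the rough kernel and fixed $n$, the exact order is therefore
$$g^{-1-\alpha}+|x_0-m|\,t_1^{-\alpha}+x_0\,t_1^{-1-2\alpha}.$$

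**Theorem 2 (conditioning on the whole past).** Let $\mathcal E(t)=\int_0^\infty E(t+w)w^{-1/2}dw$. Under both laws, for $s\ge0$ and $t\ge3$,
$$\mathbb E\big\|\mathcal L(X_{s+t}\mid\mathcal F_s)-\mathcal L(X_{s+t})\big\|^2\le C\,\mathcal E(t)^2. \tag{1.1}$$
Under $\mathbb P^{\rm st}$, for every bounded Borel function $f$, the process
$$T^{-1/2}\int_0^{Tt}\big(f(X_r)-\pi(f)\big)\,dr,\qquad 0\le t\le1,$$
converges weakly in $C[0,1]$ to a Brownian motion with variance parameter $2\int_0^\infty\operatorname{Cov}(f(X_0),f(X_r))\,dr$.

Recall the mixing coefficients
$$\alpha_{\rm mix}(\mathcal A,\mathcal B)=\sup_{A\in\mathcal A,B\in\mathcal B}|\operatorname{Cov}(1_A,1_B)|,\qquad \beta_{\rm mix}(\mathcal A,\sigma(Y))=\tfrac12\mathbb E\|\mathcal L(Y\mid\mathcal A)-\mathcal L(Y)\|.$$

**Theorem 3 (sampled process).** Take the rough kernel and fix $\tau>0$. Under $\mathbb P^{\rm st}$, for all $n\ge1$,
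$$cn^{-\alpha}\le\alpha_{\rm mix}\big(\sigma(X_{j\tau}:j\le0),\sigma(X_{j\tau}:j\ge n)\big)\le\beta_{\rm mix}\big(\mathcal F_0,\sigma(X_{j\tau}:j\ge n)\big)\le Cn^{-\alpha}.$$

**Theorem 4 (continuous time).** Take the rough kernel and work under $\mathbb P^{\rm st}$. Let $\pi_0=\pi(\{0\})\in(0,1)$ and $\delta>0$.

1. Almost surely on $\{X_t=0\}$, the entire past $(X_r)_{r\le t}$ is a measurable function of $(X_r)_{t\le r\le t+\delta}$.
2. For every $T$, the $\sigma$-field $\sigma(X_r:r\ge T)$ equals $\sigma(X_r:r\in\mathbb R)$ up to null sets. In particular, $X$ is not strongly mixing.
3. $\liminf_{T\to\infty}\alpha_{\rm mix}\big(\sigma(X_0),\sigma(X_r:T\le r\le T+\delta)\big)\ge\pi_0^2(1-\pi_0)$.

Thus the time points in Theorem 1 cannot in general be replaced by time intervals, however short.

Constants $c,C$ may change from line to line. In the upper bound of Theorem 1 they depend on $(b,\beta)$ only through bounds on $q$, $\lambda$, $\|E\|_2$, finitely many values of $E$, and $\sup_t\mathbb EX_t$. This gives the stated uniformity.

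## 2. The affine structure

We use the following known facts.

**Moments.** Put $M_t=\sigma\int_0^t\sqrt{X}\,dW$, so that $d\langle M\rangle_t=2aX_t\,dt$. By [BFK, Proposition 2.1 and its proof], all moments of $X_t$ are bounded in $t$, and
$$X_t=\mathbb EX_t+\int_0^tE(t-r)\,dM_r,\qquad \mathbb EX_t=x_0+(q-\lambda x_0)\int_0^tE. \tag{2.1}$$

**Resolvents** [GLS, Chapter 5]. The function $E$ is completely monotone, hence positive, decreasing and log-convex. It lies in $L^1\cap L^2$, and $\int_0^\infty E=1/\lambda$. Moreover $K*(\ell\delta_0+L_0\,dt)=1$, where $\ell=1/K(0+)$ and $L_0$ is locally integrable and completely monotone with $L_0(\infty)=k_0$.

Define
$$\Pi=-L_0',\qquad \Lambda(t)=\lambda+\int_t^\infty\Pi,\qquad \Lambda(dt)=\ell\delta_0(dt)+\Lambda(t)\,dt.$$
In convolutions $\Lambda$ means the measure. Kernels and Riccati solutions are extended by zero to negative arguments. Laplace transforms give $\Lambda*E=1$ on $(0,\infty)$. Hence, for a locally finite signed measure $\eta$,
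$$f=E*\eta\ \text{ a.e.}\quad\Longleftrightarrow\quad(\Lambda*f)(t)=\eta[0,t]\ \text{ for a.e. }t. \tag{2.2}$$

Write $f_s(t)=f(s+t)$ for $t\ge0$. Splitting the convolution at $s$ gives
$$(\Lambda*f_s)(t)=(\Lambda*f)(s+t)-(\Lambda*f)(s)+\ell f(s)+\int_0^t\!\!\int_0^sf(s-w)\Pi(r+w)\,dw\,dr. \tag{2.3}$$

**Lemma 1.**

(a) $E(t)\le CE(t+2)$ for $t\ge1$, and $(E*E^2)(t)\le CE(t)$ for $t\ge2$.

(b) For $t,w>0$,
$$\int_0^tE(t-r)\Pi(r+w)\,dr\le\Lambda(w)E(t+w).$$
In particular, $\Pi(t+w)\le C\Lambda(w)E(t+w)$ for $t\ge1$.

*Proof.* (a) By log-convexity, $E(t)/E(t+2)$ is nonincreasing, and $E(r)E(t-r)\le E(1)E(t-1)$ for $1\le r\le t-1$. Splitting the convolution at $1$ and $t-1$ gives $(E*E^2)(t)\le CE(t-1)$.

(b) Put $T=t+w$. Subtract the identity $\Lambda*E=1$ at $T$ from the same identity at $T+h$. Since $E$ decreases,
$$\int_0^TE(T-r)\big(\Lambda(r)-\Lambda(r+h)\big)dr\le E(T)\int_0^h\Lambda(r)\,dr .$$
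The part of the left side with $r<w$ is at least $E(T)\big(\int_0^h\Lambda(r)dr-\int_w^{w+h}\Lambda(r)dr\big)$. So the part with $r>w$ is at most $E(T)\int_w^{w+h}\Lambda(r)dr$. Divide by $h$ and let $h\downarrow0$. The last assertion follows because $\Pi$ decreases. ∎

Under $\mathbb P$ set $X_r=x_0$ for $r<0$. Under $\mathbb P^{\rm st}$ let $(\mathcal F_s)$ be the completed natural filtration. The past acts on the future through the measure
$$\iota_s(dr)=\ell X_s\,\delta_0(dr)+(q+h_s(r))\,dr,\qquad h_s(r)=\int_0^\infty X_{s-w}\Pi(r+w)\,dw .$$

For a finite measure $\mu\ge0$, a *solution with source $\mu$* is a nonnegative $V\in L^2_{\rm loc}$ such that
$$V=E*\mu-aE*V^2,\qquad\text{equivalently}\qquad(\Lambda*V)(t)=\mu[0,t]-a\int_0^tV^2. \tag{2.4}$$
We use the version of $V$ given by the right side of the first equation.

The next lemma is a form of the affine transform formula. Its martingale proof follows [ALP, Section 4].

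**Lemma 2.** Let $V$ be a solution on $[0,t]$ with source $\mu$ carried by $[0,t)$. Under $\mathbb P$ for $s\ge0$, and under $\mathbb P^{\rm st}$ for all $s$,
$$\mathbb E\Big[\exp\Big(-\int X_{s+t-w}\,\mu(dw)\Big)\Bigm|\mathcal F_s\Big]=\exp\big(-(V*\iota_s)(t)\big). \tag{2.5}$$
If $V$ is a solution on $\mathbb R_+$ with a finite source $\mu$, then
$$\mathbb E^{\rm st}\exp\Big(-\int X_{-w}\,\mu(dw)\Big)=\exp\Big(-q\int_0^\infty V\Big). \tag{2.6}$$
Under $\mathbb P^{\rm st}$ the $\sigma$-field $\bigcap_s\mathcal F_s$ is trivial, so every nonzero time shift is ergodic.

*Proof.* Work first under $\mathbb P$. Let
$$\xi_r(y)=\mathbb E[X_y\mid\mathcal F_r]=\mathbb EX_y+\int_0^{r\wedge y}E(y-z)\,dM_z .$$
By (2.1), $\mathbb EX=E*\iota_0$. Stochastic Fubini gives $(\Lambda*\xi_r)(y)=\iota_0[0,y]+M_{r\wedge y}$. By (2.3), the convolution of $\Lambda$ with $\xi_r(r+\cdot)$ equals $\iota_r[0,\cdot\,]$. Then (2.2) and continuity in $y$ give
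$$\xi_r(r+y)=(E*\iota_r)(y),\qquad y>0. \tag{2.7}$$

With $T=s+t$ and $s\le r\le T$, define
$$Y_r=\int\xi_r(T-w)\,\mu(dw)-a\int_0^{T-r}\xi_r(T-w)V(w)^2\,dw .$$
Stochastic Fubini and (2.4) give
$$dY_r=V(T-r)\,dM_r+aV(T-r)^2X_r\,dr,$$
and hence
$$d\,e^{-Y_r}=-e^{-Y_r}V(T-r)\,dM_r. \tag{2.8}$$
If $T-r$ is not an atom of $\mu$, then (2.7) gives
$$Y_r=\int_{(T-r,t)}X_{T-w}\,\mu(dw)+(V*\iota_r)(T-r)\ge0.$$
So $e^{-Y}$ is a bounded martingale, which proves (2.5).

We can write $(V*\iota_s)(t)=q\int_0^tV+\int X_{s-w}\,\varpi_t(dw)$, where $\varpi_t\ge0$ is deterministic. Since $V\le E*\mu$ and $\Lambda*E=1$, its mass satisfies
$$\|\varpi_t\|\le\lambda\int_{[0,t)}\Big(\int_{t-w}^\infty E\Big)\mu(dw). \tag{2.9}$$
First moments are bounded, so $\varpi_t$ can be truncated with an $L^1$ error that is uniform in $s$. Test (2.5) against bounded continuous functions of finitely many past values and let $s\to\infty$. This gives (2.5) under $\mathbb P^{\rm st}$.

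Finally, take $s=-t$ and let $t\to\infty$. The bound (2.9) tends to zero, so the conditional expectations converge in $L^1$ to the constant in (2.6). Exponentials of this kind, together with their time shifts, span a dense subspace of $L^2$. Hence $\bigcap_s\mathcal F_s$ is trivial. ∎

## 3. A smoothing estimate

Call a function on $\mathbb R_+^n$ an *exponent* if it has the form
$$u\longmapsto d_0\cdot u+\int_{\mathbb R_+^n\setminus\{0\}}(1-e^{-u\cdot y})\,\nu(dy),\qquad d_0\ge0 .$$
Exponents are subadditive, and $e^{-\Psi}$ is the Laplace transform of an infinitely divisible law whenever $\Psi$ is an exponent. For $n=1$, an exponent is *complete* if it has the form $d_0u+\int_0^\infty\frac{su}{1+su}\,\mathsf n(ds)$.

Both classes are stable under positive mixtures, under pointwise limits bounded by a linear function, and under composition on the left with a complete exponent. These are the standard closure properties of infinitely divisible laws and of complete Bernstein functions [SSV, Chapters 5–7].

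**Lemma 3.** For $\mu=\sum_{j=1}^nu_j\delta_{w_j}$ there is a solution $V(r;u)$ that is an exponent in $u$ for every $r\notin\{w_j\}$. For $\mu=u\delta_0$ this solution, denoted $v(r;u)$, is a complete exponent in $u$.

*Proof.* Let $E_N\ge0$ be the resolvent with $\beta-N$ in place of $\beta$. Then $E=E_N+NE_N*E$. So $V=E*\eta$ is equivalent to $V=E_N*(\eta+NV)$. Put
$$G_N(x)=\frac{Nx}{1+ax/N},\qquad F_N(x)=Nx-G_N(x)=\frac{ax^2}{1+ax/N}.$$
The function $G_N$ is a complete exponent.

Iterate the map $V\mapsto E_N*(\mu+G_N(V))$, starting from $0$. The iterates increase. They are bounded by $E*\mu$, because $G_N(x)\le Nx$. They are exponents in $u$, and they are complete when $n=1$. Their limit $V_N$ has the same properties and solves
$$V_N=E*\mu-E*F_N(V_N).$$

If $N'>N$, then $F_{N'}\ge F_N$, so $V_N\ge E_{N'}*(\mu+G_{N'}(V_N))$. Induction over the iterates gives $V_{N'}\le V_N$. By dominated convergence, $V=\lim_NV_N$ solves (2.4). ∎

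Set
$$\psi(u)=\int_0^\infty v(r;u)\,dr,\qquad\psi_1(u)=\int_0^1v(r;u)\,dr.$$
By (2.6), $\pi$ has exponent $q\psi$. From (2.4),
$$uE-au^2E*E^2\le v\le uE,\qquad\lambda\psi(u)+a\int_0^\infty v^2=u. \tag{3.1}$$

**Lemma 4.**

(a) $v(t;u)\le CE(t-1)\psi_1(u)$ for $t>1$. Also $\psi(u)\le C\psi_1(u)\le C\sqrt u$.

(b) There is $u_0$ such that $\psi_1(Ru)\le C\sqrt R\,\psi_1(u)$ for all $u\ge u_0$ and $R\ge1$.

*Proof.* (a) Fix $s\in(0,1)$. By (2.2)–(2.4), $v(s+\cdot)\le E*\eta$, where
$$\eta(dr)=\ell v(s)\,\delta_0(dr)+\Big(\int_0^sv(s-w)\Pi(r+w)\,dw\Big)dr .$$
Lemma 1(b) gives $v(t)\le E(t-1)(\Lambda*v)(s)$. Integrating over $s\in(0,1)$ gives the first bound, with $C=\Lambda[0,1]$. Integrating that bound over $t>1$ gives $\psi\le C\psi_1$. Finally, $\psi_1(u)\le\sqrt{u/a}$ by (3.1) and Cauchy–Schwarz.

(b) By (a), choose $u_0$ so that $\lambda\psi(u)\le u/2$ for $u\ge u_0$. For $\kappa\ge1$, the function $\kappa v$ is a solution with source
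$$\mu=\kappa u\,\delta_0+a\kappa(\kappa-1)v(r)^2dr .$$
By (3.1), $\|\mu\|\ge\kappa^2u/2$. By (2.6), Jensen's inequality and stationarity,
$$e^{-q\kappa\psi(u)}=\mathbb E^{\rm st}e^{-\int X_{-w}\mu(dw)}\le\mathbb E^{\rm st}e^{-\|\mu\|X_0}=e^{-q\psi(\|\mu\|)}.$$
Thus $\psi(\kappa^2u/2)\le\kappa\psi(u)$. Take $\kappa=\sqrt{2R}$ and use $\psi_1\le\psi\le C\psi_1$. ∎

Let $\rho$ be the law with exponent $\phi=q\psi_1/2$. A hat denotes the Laplace transform. The next estimate is in the spirit of the work on differentiability of subordination semigroups in [CK, GT].

**Lemma 5.** For a.e. $r>0$, and for every $r\ge2$, there is a finite signed measure $A_r$ with $\widehat A_r=-v(r;\cdot)\,\widehat\rho$. Moreover,
$$\int_0^\infty\|A_r\|\,dr\le C,\qquad\|A_r\|\le CE(r)\quad(r\ge2).$$

*Proof.* By Lemma 4(a), $v(r;\cdot)$ has no linear part for a.e. $r$ and for all $r>1$. Let $\nu_r$ be its Lévy measure. It depends measurably on $r$, because $v$ does. Define
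$$A_r=\int(\rho*\delta_y-\rho)\,\nu_r(dy).$$
This has the required transform once the integral is shown to converge in total variation.

By Lemmas 3 and 4(a), $\phi(u)=\int\frac{su}{1+su}\,\mathsf n(ds)$ for some measure $\mathsf n$. So $\rho$ is the law of $\sum_is_i\zeta_i$, where $(s_i)$ is a Poisson process with intensity $\mathsf n$ and the $\zeta_i$ are independent standard exponential variables. Let $J=\max_is_i$, with $J=0$ if there are no points.

Condition on $(s_i)$ and use only the summand of scale $J$. This gives
$$\|\rho*\delta_y-\rho\|\le2\,\mathbb E(1-e^{-y/J}),\qquad\text{so}\qquad\|A_r\|\le2\,\mathbb E\,v(r;1/J).$$
Values at $1/0=\infty$ are monotone limits. By Lemmas 4(a) and 1(a), it remains to prove $\mathbb E\phi(1/J)\le C$.

For $s\le1/(Ru)$ we have $\frac{su}{1+su}\le\frac2R\frac{Rsu}{1+Rsu}$. Hence
$$\phi(u)\le\mathsf n\big((\tfrac1{Ru},\infty)\big)+\tfrac2R\,\phi(Ru).$$
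By Lemma 4(b), we can fix $R$ so that the last term is at most $\phi(u)/2$ for all $u\ge u_0$. Concavity gives $\phi(Ru)\le R\phi(u)$. Therefore
$$\phi(1/s)\le\phi(Ru_0)+2R\,\mathsf n((s,\infty)),\qquad s\ge0.$$
Finally,
$$\mathbb E\,\mathsf n((J,\infty))=\int\mathbb P(J<s)\,\mathsf n(ds)\le1,$$
because by the Mecke formula the integral is the expected number of points strictly larger than all other points. ∎

**Lemma 6.** Let $Q_0,Q_1$ have exponents $\Psi_0,\Psi_1$, and suppose that each $\Psi_i-q\psi_1$ is an exponent. Let $H$ be a finite signed measure with $\widehat H=-(\Psi_1-\Psi_0)\widehat\rho^{\,2}$. Then $\|Q_1-Q_0\|\le\|H\|$. If $H=\rho*D$ for a finite signed measure $D$, then also
$$\|Q_1-Q_0-R_0*\rho*D\|\le\tfrac12\|D\|^2,$$
where $R_0$ is the law with exponent $\Psi_0-q\psi_1$.

*Proof.* Let $R_\theta$ have exponent $(1-\theta)\Psi_0+\theta\Psi_1-q\psi_1$. Apply Taylor's formula in $\theta$ to $\widehat R_\theta\widehat\rho^{\,2}$ and invert the Laplace transforms. This gives
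$$Q_1-Q_0=\int_0^1R_\theta*H\,d\theta,$$
and, when $H=\rho*D$,
$$Q_1-Q_0=R_0*\rho*D+\int_0^1(1-\theta)\,R_\theta*D*D\,d\theta .\qquad∎$$

## 4. Proof of Theorem 2

Fix $s$ and $t\ge3$. A tilde denotes centring by the mean. By (2.5), $\mathcal L(X_{s+t}\mid\mathcal F_s)$ has exponent $(v*\iota_s)(t)$. Let $\bar Q$ be the deterministic law with exponent $(v*\mathbb E\iota_s)(t)$. Since $\iota_s\ge q\,dr$, Lemma 6 applies with
$$D=\ell\widetilde X_sA_t+\int_0^t\widetilde h_s(r)A_{t-r}\,dr .$$
It gives
$$\|\mathcal L(X_{s+t}\mid\mathcal F_s)-\bar Q\|\le\|D\|,\qquad\|\mathcal L(X_{s+t}\mid\mathcal F_s)-\bar Q-R_0*\rho*D\|\le\tfrac12\|D\|^2, \tag{4.1}$$
with $R_0$ deterministic.

We first bound $D$ in a form that will be used twice. Lemmas 1 and 5 give
$$\int_0^t\|A_{t-r}\|\,\Pi(r+w)\,dr\le C\Lambda(w)E(t+w).$$
Indeed, for $r\le t-2$ use $\|A_{t-r}\|\le CE(t-r)$. For $r>t-2$ use $\Pi(r+w)\le\Pi(t-2+w)\le C\Lambda(w)E(t+w)$.

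Let $S_z=\int_0^z\widetilde X_{s-w}\,dw$. By Fubini,
$$\widetilde h_s(r)=\int_0^\infty S_z\,(-\Pi'(r+z))\,dz,$$
and $-\Pi'\ge0$. Let $|\cdot|_*$ be either the $L^2$ norm or a seminorm of the form $\mathbb E|\mathbb E[\,\cdot\mid\mathcal G]|$. Suppose that $|S_z|_*\le\int_0^z\gamma$ for all $z$, for some function $\gamma\ge0$. Minkowski's inequality then gives
$$|\widetilde h_s(r)|_*\le\int_0^\infty\gamma(w)\Pi(r+w)\,dw, \tag{4.2}$$
and consequently
$$\int_0^t|\widetilde h_s(r)|_*\,\|A_{t-r}\|\,dr\le C\int_0^\infty\gamma(w)\Lambda(w)E(t+w)\,dw. \tag{4.3}$$

Under $\mathbb P$, equation (2.1) gives $S_z=\int_0^s\varphi_z\,dM$ with $\varphi_z(y)=\int_0^zE(s-w-y)\,dw$. By Young's inequality,
$$\|\varphi_z\|_\infty\le1/\lambda,\qquad\|\varphi_z\|_2\le C\min(z,\sqrt z). \tag{4.4}$$
Thus $\|S_z\|_2\le C\min(z,\sqrt z)$. This bound passes to $\mathbb P^{\rm st}$ by weak convergence.

For the $L^2$ norm we may therefore take $\gamma(w)=C(1+w)^{-1/2}$. The function $\Lambda$ is integrable on $(0,1)$ and bounded on $[1,\infty)$, and $E(t)\le C\mathcal E(t)$ by Lemma 1(a). So (4.3) gives
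$$\mathbb E\|D\|^2\le C\,\mathcal E(t)^2. \tag{4.5}$$
Taking expectations in (4.1) also gives $\|\mathcal L(X_{s+t})-\bar Q\|\le\mathbb E\|D\|$. This proves (1.1).

For the invariance principle we use the theorem of Peligrad and Utev [PU]. It states that a stationary, ergodic, adapted, centred $L^2$ sequence $(Y_j)$ satisfies Donsker's theorem, with variance $\lim n^{-1}\operatorname{Var}(Y_1+\dots+Y_n)$, provided that
$$\sum_nn^{-3/2}\big\|\mathbb E[Y_1+\dots+Y_n\mid\mathcal F_0]\big\|_2<\infty .$$
It suffices that $\sum_jj^{-1/2}\|\mathbb E[Y_j\mid\mathcal F_0]\|_2<\infty$.

Take $Y_j=\int_{j-1}^j(f(X_r)-\pi(f))\,dr$. The sequence is ergodic by Lemma 2. By (1.1), $\|\mathbb E[Y_j\mid\mathcal F_0]\|_2\le C\|f\|_\infty\mathcal E(j-1)$ for $j\ge4$. The series converges because $\mathcal E$ decreases and
$$\int_0^\infty t^{-1/2}\mathcal E(t)\,dt=\Gamma(\tfrac12)^2\int_0^\infty E<\infty .$$
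The covariance of $f(X)$ is integrable by Theorem 1, whose proof below does not use the invariance principle. This identifies the variance. ∎

## 5. Proof of Theorem 1

Splitting the integral that defines $\mathcal E(t)$ at $w=1/E(t)$ gives
$$\mathcal E(t)^2\le CE(t). \tag{5.1}$$
So the quadratic remainder in (4.1) already has the required order. The linear term has that order once we condition on finitely many observations instead of the whole past.

We work under $\mathbb P$. Put $t_0=0$ and $\mathcal G_j=\sigma(X_{t_1},\dots,X_{t_j})$.

**Lemma 7.** Let $\varphi$ be deterministic, bounded and square integrable, and let $Z_j=\int_0^{t_j}\varphi\,dM$. Then
$$\mathbb E\big|\mathbb E[Z_j\mid\mathcal G_j]\big|\le Cj\big(\|\varphi\|_\infty+\mathcal E(g)\|\varphi\|_2\big).$$

*Proof.* Let $F=F(X_{t_1},\dots,X_{t_j})$ with $|F|\le1$. Write $Z_j=Z_{j-1}+Z'+Z''$, where $Z'$ is the integral over $[t_{j-1},t_j-2]$. The Itô isometry gives $\mathbb E|Z''|\le C\|\varphi\|_\infty$.

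Put $N_r(u)=\mathbb E[e^{-uX_{t_j}}\mid\mathcal F_r]$. For bounded $\mathcal G_{j-1}$-measurable $G$, equation (2.8) gives
$$\mathbb E[Ge^{-uX_{t_j}}Z']=-2a\,\mathbb E\int_{t_{j-1}}^{t_j-2}G\,\varphi(r)X_r\,N_r(u)\,v(t_j-r;u)\,dr .$$
The law $\mathcal L(X_{t_j}\mid\mathcal F_r)$ has $\rho$ as a convolution factor. By Lemma 5, $-N_r(u)v(t_j-r;u)$ is therefore the Laplace transform of a random signed measure $H_r$ with $\|H_r\|\le CE(t_j-r)$. Uniqueness of Laplace transforms gives
$$\mathbb E[FZ']=2a\,\mathbb E\int_{t_{j-1}}^{t_j-2}\varphi(r)X_r\int F(X_{t_1},\dots,X_{t_{j-1}},x)\,H_r(dx)\,dr .$$
Hence $|\mathbb E[FZ']|\le C\|\varphi\|_\infty$.

For $j\ge2$, let $\bar F$ be $F$ integrated in its last variable against $\mathcal L(X_{t_j})$. Conditioning on $\mathcal F_{t_{j-1}}$ and using (1.1) with Cauchy–Schwarz,
$$|\mathbb E[(F-\bar F)Z_{j-1}]|\le C\mathcal E(g)\|\varphi\|_2 .$$
The variable $\bar F$ is $\mathcal G_{j-1}$-measurable and bounded by one. Induction on $j$ finishes the proof. ∎

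### Upper bound for the dependence

Apply Section 4 with $s=t_j$, $t=t_{j+1}-t_j$ and $|\cdot|_*=\mathbb E|\mathbb E[\,\cdot\mid\mathcal G_j]|$. By (4.4) and Lemma 7,
$$|S_z|_*\le C\min\big(z,\ j+j\,\mathcal E(g)\sqrt z\big).$$
We may thus take
$$\gamma(w)=Cj\big(1_{[0,1]}(w)+\mathcal E(g)(1+w)^{-1/2}\big).$$
By (4.3), Lemma 5 and (5.1),
$$\mathbb E\big\|\mathbb E[D\mid\mathcal G_j]\big\|\le Cj\big(E(t)+\mathcal E(g)\mathcal E(t)\big)\le CjE(g).$$
Condition the second inequality of (4.1) on $\mathcal G_j$, and use (4.5) and (5.1). This gives
$$\mathbb E\|\mathcal L(X_{t_{j+1}}\mid\mathcal G_j)-\bar Q\|\le CjE(g).$$
We may replace $\bar Q$ by $\mathcal L(X_{t_{j+1}})$ at the cost of a factor two. Summing over $j$,
$$\Big\|\mathcal L(X_{t_1},\dots,X_{t_n})-\bigotimes_j\mathcal L(X_{t_j})\Big\|\le Cn^2E(g). \tag{5.2}$$

### Upper bound for the marginals

We have $\iota_0=x_0\Lambda+(q-\lambda x_0)\,dr$. By (2.4), (2.5) and (3.1), the exponent $\Psi_t$ of $X_t$ satisfies
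$$\Psi_t-q\psi=\lambda(x_0-m)\int_t^\infty v+ax_0\int_t^\infty v^2. \tag{5.3}$$
Apply Lemma 6 with
$$H=\lambda(x_0-m)\int_t^\infty\rho*A_r\,dr-ax_0\int_t^\infty A_r*A_r\,dr .$$
By Lemma 5,
$$\|\mathcal L(X_t)-\pi\|\le C\Big(|x_0-m|\int_t^\infty E+x_0\int_t^\infty E^2\Big). \tag{5.4}$$
Together, (5.2) and (5.4) give the upper bound under $\mathbb P$. Shifting all times to infinity gives the stationary upper bound, because total variation is lower semicontinuous under weak convergence.

### Lower bounds

By (3.1) and Lemma 1(a), for all sufficiently small $u>0$,
$$\tfrac u2E(t)\le v(t;u)\le uE(t)\quad(t\ge2),\qquad\psi_1(u)\ge cu. \tag{5.5}$$
Also $\mathbb Ee^{-uX_t}\ge e^{-u\mathbb EX_t}\ge c$.

If $x_0\ge m$, both terms in (5.3) are nonnegative. If $x_0<m$, the second term is negligible compared with the first as $t\to\infty$. In either case, testing against $e^{-ux}$ proves the reverse of (5.4), with a smaller constant, for $t\ge t_*$.

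Next let $V$ be the solution from Lemma 3 with source $u(\delta_0+\delta_g)$. Put $v_1=v(\cdot-g;u)$, $v_2=v(\cdot\,;u)$ and $\Delta=v_1+v_2-V$. Subadditivity gives $\Delta\ge0$. By (2.4),
$$\Delta=aE*\big(2v_1v_2-\Delta\,(v_1+v_2+V)\big).$$
It follows that
$$\|\Delta\|_2\le2a\|E\|_2\int v_1v_2\le Cu^2E(g).$$
Also $\|v_1+v_2+V\|_2\le Cu$. Using (5.5),
$$\int_g^{g+2}\Delta\ge2a\Big(\int_0^1E\Big)\int_g^{g+1}v_1v_2-Cu^3E(g)\ge(cu^2-Cu^3)E(g).$$

Fix $u$ small. For $s\ge3$, formula (2.5) gives
$$\log\frac{\mathbb Ee^{-u(X_s+X_{s+g})}}{\mathbb Ee^{-uX_s}\,\mathbb Ee^{-uX_{s+g}}}=(\Delta*\iota_0)(s+g)\ge q\int_g^{g+2}\Delta\ge cE(g).$$
So $\operatorname{Cov}(e^{-uX_s},e^{-uX_{s+g}})\ge cE(g)$. Letting $s\to\infty$ gives the same bound under $\mathbb P^{\rm st}$.

This covariance vanishes under $\pi\otimes\pi$, and it is $3$-Lipschitz in the joint law for the norm $\|\cdot\|$. Apply this to a pair $t_j,t_{j+1}$ with gap $g$. The distance in Theorem 1 is then at least $cE(g)$. It is also at least $\|\mathcal L(X_{t_1})-\pi\|$. The two bounds together prove the theorem. ∎

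## 6. The zero set in the rough case

From now on $K$ is the rough kernel and we work under $\mathbb P^{\rm st}$, dropping the superscript. Then $\ell=0$ and $\Pi(t)=c_\alpha t^{-1-\alpha}$ with $c_\alpha=\alpha/\Gamma(1-\alpha)$. Define
$$I_t=q+\int_0^\infty X_{t-w}\Pi(w)\,dw=q+h_t(0+)\in(0,\infty].$$

**Lemma 8.** For each $t$, the events $\{I_t<\infty\}$ and $\{X_t=0\}$ coincide almost surely and have positive probability.

The positivity of $\mathbb P(X_t=0)$ is due to [FGW, BJ]. The identification of the two events is what we need here.

*Proof.* By path continuity, $I_t<\infty$ implies $X_t=0$.

Let $\theta=(1+\alpha)/2$ and $0<\varepsilon\le\delta\le1$. On $[0,\delta]$ define
$$V(w)=B\delta^{\theta-\alpha}(w+\varepsilon)^{-\theta},$$
with $B$ to be chosen. Integration by parts gives
$$(\Lambda*V)'(w)=\Lambda(w)V(w)-\int_0^w(V(w-r)-V(w))\Pi(r)\,dr\ge-c_1B\delta^{\theta-\alpha}(w+\varepsilon)^{-\theta-\alpha},$$
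where $c_1=c_\alpha\int_0^1((1-x)^{-\theta}-1)x^{-1-\alpha}dx<\infty$.

Choose $B$ with $aB^2-2c_1B\ge1$. Since $w+\varepsilon\le2\delta$,
$$(\Lambda*V)'(w)+aV(w)^2\ge\delta^{1-\alpha}(w+\varepsilon)^{-1-\alpha}.$$
By (2.4), $V$ is a solution whose source has the left side as its density. So (2.5) gives
$$\mathbb E\Big[e^{-\delta^{1-\alpha}\int_0^\delta X_{t-w}(w+\varepsilon)^{-1-\alpha}dw}\Bigm|\mathcal F_{t-\delta}\Big]\ge\exp\Big(-B\delta^{\theta-\alpha}\int_0^\delta(\delta-r)^{-\theta}\iota_{t-\delta}(dr)\Big).$$
The density of $\iota_{t-\delta}$ decreases, while $(\delta-r)^{-\theta}$ increases. Apply Chebyshev's integral inequality on the right, and let $\varepsilon\downarrow0$ on the left. This gives
$$\mathbb P(I_t<\infty\mid\mathcal F_{t-\delta})\ge\exp\big(-C\delta^{-\alpha}\iota_{t-\delta}[0,\delta]\big)>0. \tag{6.1}$$

Now take $u=c_2\delta^{1-2\alpha}$ with $c_2$ small. For $0<w\le\delta$, (3.1) gives
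$$v(w;u)\ge cuw^{\alpha-1}-Cu^2w^{3\alpha-2}\ge c\,\delta^{-\alpha}.$$
Hence
$$\mathbb P(X_t=0\mid\mathcal F_{t-\delta})\le\mathbb E[e^{-uX_t}\mid\mathcal F_{t-\delta}]\le\exp\big(-c\,\delta^{-\alpha}\iota_{t-\delta}[0,\delta]\big).$$
Comparing with (6.1), there is $C'$ independent of $\delta$ such that
$$\mathbb P(I_t<\infty\mid\mathcal F_{t-\delta})\ge\mathbb P(X_t=0\mid\mathcal F_{t-\delta})^{C'}.$$
Both events belong to $\sigma(X_r:r<t)$. Letting $\delta\downarrow0$, martingale convergence gives $1_{\{I_t<\infty\}}\ge1_{\{X_t=0\}}$ almost surely. ∎

Put $p(t)=\sup_uv(t;u)$. Since $\pi_0=\exp(-q\int p)>0$, Lemma 4(a) gives
$$\int_0^\infty p<\infty,\qquad p(t)\le Ct^{-1-\alpha}\quad(t\ge2). \tag{6.2}$$
Also $\pi_0<1$, because $m>0$.

## 7. Proof of Theorem 3

### Upper bound

We may assume $t=n\tau\ge4$. Fix $N\ge n$. By Lemmas 2 and 3, the conditional law of $(X_{j\tau})_{n\le j\le N}$ given $\mathcal F_0$ has exponent
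$$\int_0^{N\tau}V(N\tau-r;u)\,(q+h_0(r))\,dr .$$
By subadditivity,
$$V(N\tau-r;u)\le P(r):=\sum_{j\ge n}p(j\tau-r).$$
By (6.2),
$$P(r)\le Ct^{-\alpha}\quad(r\le t/2),\qquad\sup_x\int_x^{x+\tau}P\le\int_0^\infty p. \tag{7.1}$$
So for a.e. $r$ the exponent $V(N\tau-r;\cdot)$ has no linear part, and its Lévy measure $\nu^r$ has mass at most $P(r)$. The conditional law is therefore that of the sum of the marks $y$ of a Poisson process with finite intensity $(q+h_0(r))\,dr\,\nu^r(dy)$.

Consider two Poisson processes with finite intensities $\eta,\eta'$. By coupling, the distance between their laws is at most $2\|\eta-\eta'\|$. It is also at most
$$2\Big(\int(\sqrt{d\eta}-\sqrt{d\eta'})^2\Big)^{1/2},$$
because their Hellinger affinity is $\exp\big(-\frac12\int(\sqrt{d\eta}-\sqrt{d\eta'})^2\big)$.

Let $h^\circ$ be an independent copy of $h_0$. The unconditional law is the average over $h^\circ$ of the corresponding conditional laws. Use the first Poisson bound for $r\le t/2$ and the second for $r>t/2$. The expected distance between the conditional and unconditional laws is then at most
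$$2\int_0^{t/2}P(r)\,\mathbb E|h_0(r)-h^\circ(r)|\,dr+\Big(\frac1q\int_{t/2}^\infty P(r)\,\mathbb E|h_0(r)-h^\circ(r)|^2dr\Big)^{1/2}.$$
By (4.2) with $\gamma(w)=C(1+w)^{-1/2}$,
$$\|h_0(r)-h^\circ(r)\|_2\le C\min(r^{-\alpha},r^{-1/2-\alpha}).$$
This bound is integrable on $(0,\infty)$, since $\frac12<\alpha<1$. By (7.1), both terms are $O(t^{-\alpha})$, uniformly in $N$. Let $N\to\infty$.

### Lower bound

Let
$$U_1=\sum_{-n<j\le0}X_{j\tau},\qquad U_2=\sum_{n\le j<2n}X_{j\tau}.$$
By (2.6) and Lemma 3, $(U_1,U_2)$ is infinitely divisible. Let $\nu$ be its Lévy measure. Let $\mu_1,\mu_2$ be the counting measures of the two blocks of times, measured backwards from $(2n-1)\tau$, and put $e_i=E*\mu_i$.

For $\mu=u_1\mu_1+u_2\mu_2$ and $e=E*\mu$, equation (2.4) and Young's inequality give $V=e-aE*e^2+O(|u|^3)$ in $L^2$, for fixed $n$. Therefore
$$q\int V=m\Big(\|\mu\|-a\int V^2\Big)=m\|\mu\|-am\int e^2+2a^2m\int e\,(E*e^2)+O(|u|^4).$$
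Comparing coefficients gives
$$\int y_1y_2\,d\nu=2am\int e_1e_2,\qquad\int y_1^2y_2\,d\nu=4a^2m\int\big[e_2\,(E*e_1^2)+2e_1\,(E*(e_1e_2))\big]. \tag{7.2}$$

Let $\chi(x)=\int_0^\infty E(y)E(y+|x|)\,dy\asymp(1+|x|)^{-1-\alpha}$. The integral $\int e_1e_2$ is the sum of $\chi((i-j)\tau)$ over the atoms $i\tau$ of $\mu_1$ and $j\tau$ of $\mu_2$. Hence $\int y_1y_2\,d\nu\asymp n^{1-\alpha}$. In the same way, $\int y_i^2\,d\nu\le Cn$.

Both $e_1$ and $e_2$ are bounded by $\bar e(r)=\sum_{j\in\mathbb Z}E(r-j\tau)$. This function is periodic and locally square integrable. By Cauchy–Schwarz on each period, $\sup_r\int_0^\infty E(y)\bar e(r+y)\,dy<\infty$. So the last term in (7.2) is at most $C\int e_1e_2$.

For the other term, again splitting into periods,
$$\int e_2\,(E*e_1^2)\le\sum_{i,j}\int\bar e(r)E(r-i\tau)\chi(r-j\tau)\,dr\le C\sum_{i,j}\sum_{k\in\mathbb Z}\big[(1+|k-i|)(1+|k-j|)\big]^{-1-\alpha}.$$
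The inner sum is at most $C(1+|i-j|)^{-1-\alpha}$. So this term is also at most $C\int e_1e_2$. The same argument applies with the indices exchanged, and hence
$$\int y_1y_2(y_1+y_2)\,d\nu\le C\int y_1y_2\,d\nu .$$

Put $z=n^{-1/2}$ and $\zeta_j=\exp(\mathrm izU_j)$. Then $\mathbb E\zeta_1\zeta_2=\mathbb E\zeta_1\,\mathbb E\zeta_2\,\exp\Theta$, where
$$\Theta=\int(\exp(\mathrm izy_1)-1)(\exp(\mathrm izy_2)-1)\,d\nu=-z^2(1+O(z))\int y_1y_2\,d\nu .$$
Thus $|\Theta|\asymp n^{-\alpha}$ for large $n$. Also $|\mathbb E\zeta_j|\ge\exp(-\frac{z^2}2\int y_j^2d\nu)\ge c$. It follows that
$$|\mathbb E\zeta_1\zeta_2-\mathbb E\zeta_1\mathbb E\zeta_2|\ge cn^{-\alpha}.$$
For complex variables bounded by one, the left side is at most $16\,\alpha_{\rm mix}$. This proves the lower bound for large $n$. Monotonicity of the coefficients extends it to all $n$. ∎

## 8. Proof of Theorem 4

The quantity $I_t$ is defined from the past. The key fact is that it can also be read from the immediate future.

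**Lemma 9.** For all $t$ and $\delta>0$, $I_t$ is almost surely equal to a measurable function of $(X_r)_{t\le r\le t+\delta}$.

*Proof.* By (2.4), the constant $V=1/\varepsilon$ is a solution on $[0,\varepsilon]$ with source
$$\mu_\varepsilon(dw)=\big(\Lambda(w)/\varepsilon+a/\varepsilon^2\big)\,dw.$$
Put $U_{s,\varepsilon}=\exp\big(-\int_0^\varepsilon X_{s+\varepsilon-w}\,\mu_\varepsilon(dw)\big)$. By (2.5),
$$\mathbb E[U_{s,\varepsilon}\mid\mathcal F_s]=\exp(-\iota_s[0,\varepsilon]/\varepsilon).$$

Let $s\downarrow t$. Then $U_{s,\varepsilon}\to U_{t,\varepsilon}$ by path continuity. Moreover,
$$\iota_s[0,\varepsilon]=q\varepsilon+\int_0^\infty X_{s-w}\big(\Lambda(w)-\Lambda(w+\varepsilon)\big)dw$$
is continuous in $s$ in $L^1$, because the weight is integrable. With $\mathcal F_{t+}=\bigcap_{s>t}\mathcal F_s$ we obtain
$$\mathbb E[U_{t,\varepsilon}\mid\mathcal F_{t+}]=\exp(-\iota_t[0,\varepsilon]/\varepsilon).$$
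As $\varepsilon\downarrow0$, the right side converges to $e^{-I_t}$ by monotone convergence.

Choose $\varepsilon_k\downarrow0$ such that $U_{t,\varepsilon_k}$ converges weakly in $L^2$ to some $U$. Closed subspaces are weakly closed. So, for every $\delta>0$, $U$ is measurable with respect to the completion of $\sigma(X_r:t\le r\le t+\delta)$. In particular $U$ is $\mathcal F_{t+}$-measurable. Conditional expectation is weakly continuous, so
$$U=\mathbb E[U\mid\mathcal F_{t+}]=e^{-I_t}.\qquad∎$$

**Part 1.** By (2.5), for every $s$,
$$\mathbb P(X_{s+\varepsilon}=0\mid\mathcal F_s)=\exp(-(p*\iota_s)(\varepsilon))\ge\exp\Big(-I_s\int_0^\varepsilon p\Big).$$
By Lemma 8 and (6.2), this tends to one on $\{X_s=0\}$ as $\varepsilon\downarrow0$. So, almost surely on that event, $X_{s+1/k}=0$ for infinitely many integers $k$.

Apply this to all $s\in t+\mathbb Q$. Almost surely on $\{X_t=0\}$, the set
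$$\mathcal Z=\{z\in\mathbb Q\cap(0,\delta):X_{t+z}=0\}$$
is nonempty and accumulates at each of its points.

Let $X$ and $X^\circ$ be conditionally independent copies given $(X_r)_{t\le r\le t+\delta}$. They agree on this interval. By Lemma 9, $I_{t+z}=I^\circ_{t+z}$ for all rational $z\in(0,\delta)$. We have
$$I_{t+z}=q+\int_0^zX_{t+z-w}\Pi(w)\,dw+h_t(z).$$
For $z\in\mathcal Z$ all terms are finite by Lemma 8. Hence $h_t=h_t^\circ$ on $\mathcal Z$.

The function
$$h_t(z)=c_\alpha\int_0^\infty\frac{X_{t-w}\,dw}{(z+w)^{1+\alpha}}=\frac{c_\alpha}{\Gamma(1+\alpha)}\int_0^\infty e^{-zx}x^\alpha\Big(\int_0^\infty e^{-wx}X_{t-w}\,dw\Big)dx$$
is almost surely holomorphic on $\operatorname{Re}z>0$, and so is $h_t^\circ$. By the identity theorem, $h_t\equiv h_t^\circ$ on $\{X_t=0\}$. Two applications of the uniqueness of Laplace transforms, together with path continuity, give $X=X^\circ$ on $(-\infty,t]$.

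Thus, on $\{X_t=0\}$, the conditional law of the past given $(X_r)_{t\le r\le t+\delta}$ is a point mass. This proves part 1.

**Part 2.** By ergodicity and $\pi_0>0$, almost surely $X_k=0$ for infinitely many positive integers $k$. Given $r$ and $T$, apply part 1 at the first such $k\ge\max(r,T)$. This expresses $X_r$ as a measurable function of $(X_s)_{s\ge T}$.

**Part 3.** For $T>0$, part 1 shows that $B_T=\{X_0>0,\ X_T=0\}$ agrees almost surely with an event in $\sigma(X_r:T\le r\le T+\delta)$. It is disjoint from $\{X_0=0\}$. So the mixing coefficient is at least $\pi_0\,\mathbb P(B_T)$. By Theorem 1, $\mathbb P(B_T)\to\pi_0(1-\pi_0)$. ∎
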